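\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal Froggatt-Nielsen Charges\\
for Lepton Mass Matrices\\
with Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We ask which factorised Froggatt-Nielsen models most often give two large
lepton mixing angles, $\sin\theta_{13}\le s$, and a small ratio $r$ of the
squared-mass differences. We answer with estimates that are uniform in all the
charges, include the charged lepton rotation, and cover both the triplet and
the seesaw mechanism. For $s\lesssim\sqrt r$, the highest probability of
success is of order $s^2$. With Gaussian coefficients it is reached precisely
when the two suppression factors of the doublets obey
$\varepsilon_1\varepsilon_2\sim\sqrt r$, a line that joins the dominant block
to fully hierarchical matrices. With moduli bounded away from zero, the
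dominant block with $\varepsilon\sim\sqrt r$ is the only optimum, up to factors
of order unity. For the hierarchical Gaussian triplet models we also derive the
limiting likelihood.
\end{abstract}
\parskip.3cm

Much of the statistical work on lepton flavour starts from the mass matrices
\begin{equation}
{\bf M}_\nu\propto D\,R\,D,\qquad {\bf M}_E\propto D\,G\,D_c,\qquad
D={\rm diag}[\varepsilon_1,\varepsilon_2,1],
\label{mass}
\end{equation}
where $0<\varepsilon_1\le\varepsilon_2\le1$, $D_c$ is positive and diagonal, and
$R=R^t$ and $G$ are random matrices. This form follows from non-negative
Froggatt-Nielsen charges \cite{fn}. It contains anarchy, $D=1$ \cite{ha}, and
the dominant block, $\varepsilon_2=1$ \cite{sy,vi}. Vissani \cite{vis} scanned
the dominant block models, found that $\varepsilon_1\approx0.2$ is favoured by a
large solar angle, and stressed the role of the charged lepton rotation. Later
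scans found that the doublet charges $(2,1,0)$ do as well or better
\cite{afmm,bmm}. The recent searches cover very many assignments
\cite{isw,cckm}, and the choice of coefficients has been examined in
\cite{yz}. These studies are numerical, so each concerns finitely many charges
and a few distributions. It is also known that Abelian symmetries have
difficulty in making $\theta_{13}$ and the mass ratio both parametrically small
\cite{am}; this does not tell how probable the required accidents are. Here we
determine the order of the highest probability over the whole family
(\ref{mass}), and the doublet charges that reach it.

We first specify the coefficients. The matrices $R$ and $G$ are independent. In
the triplet case $R=R_1$, and in the seesaw case $R=R_2R_3^{-1}R_2^t$, with
$R_1$ and $R_3$ symmetric. We call the coefficients {\em Gaussian} if each of
$G,R_1,R_2,R_3$ has density proportional to $\exp(-{\rm tr}\,ZZ^\dagger)$. We
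call them {\em annular} if the independent entries have uniform phase and a
modulus uniform in $[1-\delta,1+\delta]$, $0<\delta<1$, as in \cite{sy,vis}.

Our upper bounds need much less. We only assume that the law of $G$ is at most
$\Lambda_E$ times a Gaussian law, and that the law of $R$ is at most
$\Lambda_\nu$ times an {\em invariant} law. By this we mean a probability law
unchanged by $R\to VRV^t$, $V\in{\rm U}(3)$, with $R$ of rank at least two. We
set $\Lambda=\Lambda_E\Lambda_\nu$. The assumption holds for any bounded
densities of bounded support, and for any sum of triplet and seesaw terms. It
also holds for two or more heavy neutrinos with arbitrary masses, if $R_2$ is
Gaussian.

Next we define success. Let $m_1\le m_2\le m_3$ and
$h=\Delta m^2_{21}/\Delta m^2_{31}$. We require that $\theta_{12}$ lie in a fixed
closed interval inside $(0^\circ,45^\circ)$, that $\theta_{23}$ lie in
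$45^\circ\pm10^\circ$, and that
$$
|U_{{\rm e}3}|\le s,\qquad r/2\le h\le2r .
$$
The ratios $m_{\rm e}/m_\tau$ and $m_\mu/m_\tau$ must be within 30\% of given
values (the {\em mass cut}), the second being the measured one. We denote by
$P$ the probability of passing all the cuts.\footnote{This joint probability
is the analogue of the Bayesian evidence of \cite{bmm,isw}. In \cite{vis} the
matrices that fail the mass cut are discarded, which divides $P$ by the
acceptance of that cut.} The data give $\sin^2\theta_{12}\approx0.31$,
$\sin\theta_{13}\approx0.15$ and $\sqrt h\approx0.17$ \cite{fit}. We treat $s$
and $r$ as small parameters. Then
$|U_{\tau1}|\ge\sin\theta_{12}\sin\theta_{23}-s\ge\kappa$ for a fixed
$\kappa>0$. Our results are the following.

\noindent{\bf I.} {\em There is an absolute constant $C$ such that, for all
$\varepsilon_1,\varepsilon_2$ and $D_c$,}
\begin{equation}
P\le C\Lambda\,\kappa^{-4}\,s^2 .
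\label{ceil}
\end{equation}
{\bf II.} {\em Suppose that the invariant law has a density, as it does for
Gaussian and annular coefficients. For every $\gamma>0$ there is an $L$,
independent of $D,D_c,r,s$, such that $P\le\gamma s^2$ unless}
\begin{equation}
L^{-1}\le \varepsilon_1\varepsilon_2/\sqrt r\le L .
\label{ridge}
\end{equation}
{\bf III.} {\em Take Gaussian coefficients, triplet or seesaw, and}
\begin{equation}
D_c={\rm diag}[m_{\rm e}/\varepsilon_1,\ m_\mu,\ m_\tau/\varepsilon_2].
\label{dc}
\end{equation}
{\em For every $L\ge1$ there are $c,r_0>0$ such that $P\ge cs^2$ whenever
(\ref{ridge}) holds, $r\le r_0$, $s\le L\sqrt r$ and
$m_{\rm e}/m_\mu\le\varepsilon_1$.}

\noindent{\bf IV.} {\em For annular coefficients, triplet or seesaw,
$P\le C'\varepsilon_2s^2$, with $C'$ independent of $D,D_c,r,s$. The dominant
block, with $\varepsilon_1$ a suitable multiple of $\sqrt r$ and $D_c$ as in
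(\ref{dc}), has $P\ge cs^2$ if $L^{-1}\le s/\sqrt r\le L$ and if $r$ and
$m_{\rm e}/(m_\mu\varepsilon_1)$ are small enough.}

\noindent The conditions on $m_{\rm e}$ are mild, since
$m_{\rm e}/m_\mu\approx0.005$.

A rough count explains why a whole line of models is optimal. Put
$$
t=\varepsilon_1/\varepsilon_2,\qquad p=\varepsilon_1\varepsilon_2 .
$$
Three accidents are needed. A large $\theta_{12}$ arises if
$R_{22}R_{33}-R_{23}^2$ is of order $t$, which has probability $t^2$. This is
the mechanism of \cite{vi}, and it gives $m_2/m_3\sim p$. A large $\theta_{23}$
arises if $G_{33}$ is of order $\varepsilon_2$, which has probability
$\varepsilon_2^2$. Finally, the two sectors must cancel in $U_{{\rm e}3}$, which
has probability $s^2/\varepsilon_1^2$. The product is $s^2$ whatever the charges,
and only $h$ selects among them (table \ref{tab}).\footnote{Assigning
$\theta_{23}$ to the charged leptons and $\theta_{12}$ to the neutrinos was
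advocated, for other textures, in \cite{dlr}. Note that (\ref{dc}) differs from
the power counting choice
${\rm diag}[m_{\rm e}/\varepsilon_1,m_\mu/\varepsilon_2,m_\tau]$.} This count is
not a proof, because other accidents might be cheaper.

\begin{table}[tb]
\begin{center}
\begin{tabular}{|c|cc|ccc|}
\hline
doublet charges & $\varepsilon_1$ & $\varepsilon_2$ &
$t^2$ & $\varepsilon_2^2$ & $s^2/\varepsilon_1^2$\\
\hline
$(1,0,0)$ & .17 & 1 & .03 & 1 & .78\\
$(2,1,0)$ & .31 & .55 & .31 & .31 & .24\\
$(1,1,0)$ & .41 & .41 & 1 & .17 & .13\\
\hline
\end{tabular}
\end{center}
\caption{Three models on the line $\varepsilon_1\varepsilon_2=0.17$, with the
nominal cost of the accidents in $\theta_{12}$, $\theta_{23}$ and $\theta_{13}$
for $s=0.15$. The product of the costs is $s^2$ in each row.\label{tab}}
\end{table}

We now show that no cheaper accident exists. Let $e,\mu,\tau$ be the left
singular vectors of ${\bf M}_E$, and write
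${\bf M}_\nu=\sum_i m_i\nu_i\nu_i^t$, so that
$|U_{\ell i}|=|\ell^\dagger\nu_i|$. For a vector $v$ define
$$
W_v=|D^{-1}v|^2,\qquad \Sigma_v=|Dv|^2 ,
$$
and put $\xi=\Sigma_{\nu_1}/\varepsilon_2^2$. We use three estimates, proved in
the appendix. The first says that, whatever $D_c$, the frame $F=(e,\mu,\tau)$
obeys
\begin{equation}
{\rm Prob}(\mbox{mass cut},\,F\in dF)\le4\Lambda_E\,\Pi(F)\,dF,\qquad
\Pi(F)=(W_\tau\Sigma_e)^{-2}.
\label{e1}
\end{equation}
Here and below, measures on frames and unit vectors are uniform and
normalised. The function $\Pi$ is the classical Poisson kernel of the flag
manifold \cite{fu}. It is the exact density of $F$ for Gaussian $G$ in the limit
of strongly ordered entries of $D_c$, where $F$ comes from orthonormalising the
columns of $DG$. The second estimate holds for any unit vector $u$ and
$s\le1/2$:
\begin{equation}
\int_{|e^\dagger u|\le s}\frac{de}{\Sigma_e^2}\le\frac{C\,s^2}{p^2\,W_u^{1/2}} .
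\label{e2}
\end{equation}
The third holds for every invariant law, with an absolute constant:
\begin{equation}
{\rm Prob}(\xi>x)\le C\,t^2\min(x^{-1},x^{-2}).
\label{e3}
\end{equation}

The key step is the Cauchy-Schwarz inequality
\begin{equation}
|U_{\tau1}|^2\le W_\tau\,\Sigma_{\nu_1},
\label{cs}
\end{equation}
which gives $|U_{\tau1}|^4\,\Pi\le\Sigma_{\nu_1}^2/\Sigma_e^2$. The vector
$\tau$ has disappeared, and we can integrate over $e$ by (\ref{e2}) with
$u=\nu_3$. Moreover $W_{\nu_3}\ge\max(1,\xi)$. Indeed, the form $W$ restricted
to $\nu_1^\perp$ has determinant $\Sigma_{\nu_1}/p^2$ and largest eigenvalue at
most $\varepsilon_1^{-2}$, so its smallest eigenvalue is at least $\xi$. For any
event $\cal E$ that depends only on $R$ we obtain
\begin{equation}
{\rm Prob}(\mbox{success},{\cal E})\le\frac{C\Lambda s^2}{\kappa^4}\,T({\cal E}),
\qquad
T({\cal E})=\frac{\big\langle\min(\xi^2,\xi^{3/2})\,1_{\cal E}\big\rangle}{t^2},
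\label{master}
\end{equation}
where the average is taken with the invariant law. Integrating (\ref{e3}) gives
\begin{equation}
T({\cal E})\le C,\qquad T(\xi<1/N)\le C/N,\qquad T(\xi>N)\le C/\sqrt N .
\label{tails}
\end{equation}
The first of these inequalities proves I.

The upper bound in IV follows at once. Each component of $m_\tau\tau$ is bounded
by the norm of the corresponding row of ${\bf M}_E$, and $m_\tau$ is at least
the norm of the third row. For annular coefficients this gives
$W_\tau\le w_\delta\equiv3(1+\delta)^2/(1-\delta)^2$. By (\ref{cs}), success
then requires $\xi\ge\kappa^2/(w_\delta\varepsilon_2^2)$. The last inequality in
(\ref{tails}) supplies the factor $\varepsilon_2$. Thus it is the possibility of
an accidentally small charged lepton coefficient that opens the line
(\ref{ridge}) beyond the dominant block. The rest of II--IV is proved in the
appendix.

In the hierarchical part of the line we can also find the constant. Consider
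the Gaussian triplet case, with $F$ distributed according to $\Pi$ and no mass
cut. Let $s\to0$ first, and then $t,\varepsilon_2\to0$. Divide the probability
of $|U_{{\rm e}3}|\le s$ by its value $2s^2$ in anarchy. For $\theta_{12}$ and
$\theta_{23}$ away from $0^\circ$ and $90^\circ$, the resulting distribution
converges weakly to
\begin{equation}
\frac{1-\tan^4\theta_{12}}{\sin^4\theta_{12}\,\sin^4\theta_{23}}\;
\varphi(\eta)\;d\sin^2\theta_{12}\;d\sin^2\theta_{23}\;d^2\eta ,
\qquad \theta_{12}<45^\circ,
\label{lim}
\end{equation}
and to zero for $\theta_{12}>45^\circ$. The complex variable $\eta$ fixes the
hierarchy through $h=p^2|\eta|^2(\cot^2\theta_{12}-\tan^2\theta_{12})$, and
\begin{align*}
\varphi(\eta)&=\frac{192}{\pi^3}\int
\frac{|\eta|^2\,\Phi(\alpha,\beta)\;d^2\alpha\,d^2\beta}
{\big[(1+|\beta|^2)^2+2|\alpha|^2+2|\eta+\alpha\beta|^2\big]^5},\\
\Phi(\alpha,\beta)&=\frac1\pi\int
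\frac{d^2\zeta}{(1+|\zeta|^2)^2\,(1+|\zeta|^2+|\alpha+\beta\zeta|^2)^2}.
\end{align*}
We show in the appendix that $0<\int\varphi\,d^2\eta<1/6$. In anarchy the two
squared sines are uniform. Hence, at $\sin^2\theta_{12}=0.31$ and
$\theta_{23}=45^\circ$, these limiting models improve on anarchy by less than a
factor $5.6$ in the mixing angles. Any further advantage comes from $h$. They
also favour the first octant, with the weight $\sin^{-4}\theta_{23}$.

To conclude, we compare with the scans and state the limits of the analysis.
The optimisation over one parameter in \cite{vis} has been replaced by one over
all factorised models. The dominant block with $\varepsilon_1\sim\sqrt r$ is
optimal in this whole class, up to a constant factor. For the coefficients used
in \cite{vis} it is the only optimum, in the sense that $\varepsilon_2$ must be
of order unity. For Gaussian coefficients, as used in \cite{bmm,isw}, the order
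of the best probability is fixed by the product $\varepsilon_1\varepsilon_2$
alone. The best values reported in \cite{afmm} correspond to
$\varepsilon_1\varepsilon_2\approx0.2$--$0.28$ for the charges $(1,0,0)$ and
$0.06$--$0.09$ for $(2,1,0)$, all within a factor of three of $\sqrt r$. The
latter models have $\varepsilon_2\approx0.4$, which IV does not exclude.

We have not optimised the constants in I--IV, and at the measured $s$ and $r$
they are too crude to rank the rows of table \ref{tab}. Eq.~(\ref{lim}) is a
limit, and we have not bounded its corrections. Running effects are ignored.
Textures that do not have the form (\ref{mass}), such as many of those with
charges of both signs in \cite{isw,cckm}, are not covered. By (\ref{ceil}), a
model that succeeds with probability much larger than $s^2$ for small $s$ must
abandon either that form or our assumption on the coefficients.

\vskip.5cm
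\noindent\underline{\it Appendix: Where Do the Eigenvectors Point?}
\vskip.2cm

\noindent We use two standard facts about a positive $n\times n$ matrix $H$. The
average of $(v^\dagger Hv)^{-n}$ over unit vectors is $1/\det H$, and the
restriction of $H$ to $u^\perp$ has determinant $\det H\cdot u^\dagger H^{-1}u$.
Integrating first over $e$ and then over $\tau$, they give $\int\Pi\,dF=1$. The
signs $\lesssim$ and $\asymp$ denote bounds with constants independent of the
charges, of $s$ and of $r$.

\noindent{\em Proof of (\ref{e1}).} It suffices to take $G$ Gaussian. Put
$y_\ell=m_\ell^2$ and $\Delta=\prod_{\ell<\ell'}(y_{\ell'}-y_\ell)$. The singular
value decomposition \cite{ja} gives the density
\begin{equation}
\tfrac14\,\Delta^2\,y_{\rm e}y_\mu y_\tau\;p^{-6}J,\qquad
J=\int dV\,(\det B)^3\,e^{-{\rm tr}AB},
\label{svd}
\end{equation}
with respect to $dF\prod_\ell d\ln y_\ell$.\footnote{A similar group integral is
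used for the quarks in \cite{gm}.} Here
$A_{\ell\ell'}=m_\ell m_{\ell'}\,\ell^\dagger D^{-2}\ell'$ and
$B=V^\dagger D_c^{-2}V$. In $J$ we may replace $A$ by the diagonal matrix of its
eigenvalues $a_1\le a_2\le a_3$. Let $b_3=B_{33}$,
$b_2=B_{22}-|B_{23}|^2/B_{33}$ and $b_1=1/(B^{-1})_{11}$. Then $B_{ii}\ge b_i$
and $(\det B)^3=b_1b_2^3b_3^5\,(b_1/b_3)^2$. With $n_i=1,3,5$ this gives
$$
J\le\frac1{a_1a_2^3a_3^5}\int dV\,(b_1/b_3)^2\prod_i(a_ib_i)^{n_i}e^{-a_ib_i}.
$$
The factor $(b_1/b_3)^2$ is the kernel $\Pi$ built from $D_c$, so its average is
1. Comparing the eigenvalues of $A$ with its principal minors,
$$
a_3\ge y_\tau W_\tau,\qquad a_2a_3\ge y_\mu y_\tau\Sigma_e/p^2,\qquad
a_1a_2a_3=y_{\rm e}y_\mu y_\tau/p^2 .
$$
Since $\Delta^2\le y_\tau^4y_\mu^2$, we get
$\Delta^2y_{\rm e}y_\mu y_\tau\,p^{-6}\le\Pi\,a_1a_2^3a_3^5$. Now integrate over
the logarithm of the common scale of the $y_\ell$. The product under the
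integral sign gives at most $8!\,3^35^5/9^9<9$. The mass cut has area
$4\ln^2(13/7)<1.6$ in the two remaining variables. This proves (\ref{e1}).

\noindent{\em Proof of (\ref{e2}).} Write $e\propto v+\zeta u$, with $v$ a unit
vector in $u^\perp$ and $|\zeta|^2\le\sigma^2=s^2/(1-s^2)$. Then
$de=2\,dv\,d^2\zeta/[\pi(1+|\zeta|^2)^3]$ and
$\Sigma_e=\Sigma_{v+\zeta u}/(1+|\zeta|^2)$. Completing the square,
$\Sigma_{v+\zeta u}=a+b|\zeta-\zeta_0|^2$, where $a=\Sigma'_v$ is the minimum
over $\zeta$ and $a+b|\zeta_0|^2=\Sigma_v$. We have
$$
\frac1\pi\int_{|\zeta|\le\sigma}\frac{d^2\zeta}{(a+b|\zeta-\zeta_0|^2)^2}
\le\frac{5\sigma^2}{a\,(a+b|\zeta_0|^2)} .
$$
For $|\zeta_0|>2\sigma$ this follows by bounding the integrand. Otherwise it
follows because the left side is at most $\min(\sigma^2/a^2,1/ab)$. On
$u^\perp$ the forms $\Sigma$ and $\Sigma'$ have determinants $p^2W_u$ and
$p^2/\Sigma_u\ge p^2$. By Cauchy-Schwarz,
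$\int dv/(\Sigma_v\Sigma'_v)\le p^{-2}W_u^{-1/2}$, and (\ref{e2}) follows.

\noindent{\em Proof of (\ref{e3}).} Let $Q\ne0$ be the adjugate of $R$, with
columns $q_j$. Its law is invariant too. We first claim that
\begin{equation}
{\rm Prob}\big(|Q_{jj}|^2\le\sigma|q_j|^2\big)\le12\,\sigma .
\label{conic}
\end{equation}
Take $j=1$ and $\sigma<1/3$. The event requires
$|Q_{1k}|^2\ge|q_1|^2/3\ge|Q_{11}|^2/3\sigma$ for $k=2$ or $3$. The quadratic
form of the $(1,k)$ block is a product of two linear forms, $f_1f_2$. By
invariance we may evaluate it on a uniform orthonormal pair $v,v'$. Then
$2Q_{1k}/Q_{11}=f_1(v')/f_1(v)+f_2(v')/f_2(v)$. Each ratio exceeds $x$ in modulus
with probability $1/(1+x^2)$, which proves (\ref{conic}).

The adjugate of ${\bf M}_\nu$ is proportional to $D^{-1}QD^{-1}$. This matrix
maps $\nu_1$ to $\lambda\nu_1^*$, up to a phase, where $\lambda$ is its norm.
Hence
\begin{equation}
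\lambda\,\Sigma_{\nu_1}^{1/2}\le\|QD^{-1}\| .
\label{det}
\end{equation}
Put $\varepsilon_3=1$ and let $j$ maximise $|q_j|/\varepsilon_j$. Since
$\lambda\ge|D^{-1}q_j|/\varepsilon_j$, we find
$\Sigma_{\nu_1}\le3|q_j|^2/|D^{-1}q_j|^2$. So $\xi>x$ implies
$$
|Q_{1j}|^2\le\sigma_1|q_j|^2,\qquad|Q_{2j}|^2\le\sigma_2|q_j|^2,\qquad
\sigma_1=3t^2/x,\quad\sigma_2=3/x .
$$
We must bound the probability by $C\sigma_1\min(1,\sigma_2)$. This is trivial if
$\sigma_1>1/2$, so assume $\sigma_1\le1/2$.

Given $|Q_{jj}|$ and $|q_j|$, the other two entries of $q_j$ share the remaining
squared norm in a uniform proportion. With (\ref{conic}), the case $j=1$ has
probability at most $12\sigma_1\min(1,2\sigma_2)$. The case $j=2$ with
$\sigma_2\le1/2$ has probability at most $24\sigma_1\sigma_2$. For the other
cases let $w$ be the leading singular vector of $Q$, chosen at random if it is
not unique. It is uniform, and $|q_i|\ge\|Q\|\,|w_i|$. If $j=2$ then
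$|w_1|\le t$, which has probability at most $2t^2$; this suffices for
$\sigma_2>1/2$. If $j=3$ then $|w_1|\le\varepsilon_1$ and
$|w_2|\le\varepsilon_2$, which has probability at most $2t^2\varepsilon_2^4$.
This suffices because $\xi\le\varepsilon_2^{-2}$.

\noindent{\em Proof of II.} By (\ref{master}) it is enough to show that
$T({\cal E}_K)\to0$ as $K\to\infty$, uniformly in $t$ and $\varepsilon_2$, where
${\cal E}_K$ is the event $h/p^2\notin[1/K,K]$. We begin by discarding three
sets on which $T$ is uniformly small.

The first is the set where $\|R\|$ or the invariant density exceeds $N$. It is
invariant, so (\ref{tails}) applies to the law conditioned on it, and its
contribution is at most $C$ times its probability. The second is
$\xi\notin[1/N,N]$, which is controlled by (\ref{tails}). On the remainder the
density and the weight in $T$ are bounded. Also, by (\ref{det}),
$$
|R_{22}R_{33}-R_{23}^2|=|Q_{11}|\le\varepsilon_1^2\lambda
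\le t\,\|Q\|/\sqrt\xi\le N^{5/2}t .
$$
The third set is $|R_{33}|\le\sigma$. For any $a\neq0$, the set of $\zeta$ with
$|\zeta^2-a|\le b$ has area at most $2\pi b^2/|a|$. Integrating over $R_{23}$
first, we see that the third set has volume at most $C_Nt^2\sigma$. It
contributes at most $C'_N\sigma$ to $T$.

Now use the coordinates $\rho,\alpha,\beta,S_{11},S_{12},z$ defined by
\begin{equation}
DRD=\rho\,vv^t+p
\begin{pmatrix}tS_{11}&S_{12}&0\\S_{12}&z&0\\0&0&0\end{pmatrix},\qquad
v=(\varepsilon_1\alpha,\ \varepsilon_2\beta,\ 1)^t .
\label{coord}
\end{equation}
Thus $\rho=R_{33}$ and $z=Q_{11}/(t\rho)$, and the Jacobian is $t^2|\rho|^4$. The
retained points lie in a fixed compact box with $\rho\ne0$. Their contribution
to $T({\cal E}_K)$ is at most a constant times the volume of ${\cal E}_K$ in this
box.

As $p\to0$, $m_3\to|\rho||v|^2$, while $m_1/p$ and $m_2/p$ tend to the singular
values of the last matrix in (\ref{coord}), compressed to $v^\perp$. These are
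distinct almost everywhere, because their discriminant is a non-zero polynomial
in $z,z^*$. For $p>0$ the masses are distinct almost everywhere as well. So, for
each $(t,\varepsilon_2)$ in the closed square $[0,1]^2$, the function $h/p^2$ is
finite, positive and continuous in $(t,\varepsilon_2)$ at almost every point of
the box. Any sequence of parameters has a convergent subsequence. Along it, the
volume of ${\cal E}_K$ tends to zero by dominated convergence. This proves II.

\noindent{\em Proof of III.} Let $\theta_0$ be the centre of the interval for
$\theta_{12}$, and $k=\cot^2\theta_0-\tan^2\theta_0$. Restrict the coordinates
(\ref{coord}) to a ball of small fixed radius $\sigma$ around
$$
\alpha=\beta=S_{11}=0,\qquad S_{12}=1,\qquad z=2\cot2\theta_0,\qquad
\rho=p\sqrt{k/r}.
$$
These matrices $R$ lie in a compact set of invertible matrices. There the
triplet density is bounded below. So is the seesaw density, since at fixed
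$R_2$ the map $R_3\mapsto R$ is a diffeomorphism. The ball therefore has
probability $\gtrsim t^2$. For small $r$ and $\sigma$, throughout the ball, $h$
passes its cut, $\nu_3$ is close to the third axis, and $\nu_1,\nu_2$ are close
to the first two axes rotated by $\theta_0$. From
${\bf M}_\nu\nu_3^*=m_3\nu_3$, the $i$-th component of $\nu_3$ is
$\lesssim\varepsilon_i$.

Let $e_0$ be the normalised projection of the first axis on $\nu_3^\perp$, and
$n$ a unit vector orthogonal to $e_0$ and $\nu_3$. Consider the frames with
$$
e\propto e_0+\zeta_1n+\zeta_2\nu_3,\qquad|\zeta_1|\le\sigma t,\qquad
|\zeta_2|\le s/L^2\le\varepsilon_1,
$$
and with $\theta_{23}$ in its interval. They pass all the angular cuts and have
measure $\gtrsim t^2s^2$. Since $|De_0|\lesssim\varepsilon_1$ and
$|Dn|\lesssim\varepsilon_2$, they satisfy $\Sigma_e\asymp\varepsilon_1^2$.
Orthogonality to $e$ makes the first components of $\mu$ and $\tau$
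$\lesssim t$, so $W_\mu,W_\tau\lesssim\varepsilon_2^{-2}$. As $\theta_{23}$ is
large, $W_\tau\asymp\varepsilon_2^{-2}$.

Take masses that pass the cut, with $m_\tau$ within a factor of two of its value
in (\ref{dc}). From ${\rm tr}A$, ${\rm tr}A^{-1}$, $\det A$ and
$m_{\rm e}\lesssim\varepsilon_1m_\mu$ we get
$$
a_1\asymp y_{\rm e}/\varepsilon_1^2,\qquad a_2\asymp y_\mu,\qquad
a_3\asymp y_\tau/\varepsilon_2^2 .
$$
These are comparable to the entries of $D_c^2$. So ${\rm tr}AB$ is bounded on the
set where $|V_{ij}|^2\le a_i/a_j$ for all $i<j$. These three entries have a
positive joint density near zero, so the set has measure
$\gtrsim(a_1/a_3)^2$. Thus $J\gtrsim1/(a_1a_2^3a_3^5)$, and the density
(\ref{svd}) is $\gtrsim t^{-4}$. Altogether
$P\gtrsim t^2\cdot t^2s^2\cdot t^{-4}=s^2$.

\noindent{\em The lower bound in IV.} Here $\varepsilon_2=1$ and
$t=\varepsilon_1$. Start from the invertible matrices with entries of unit
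modulus
$$
R_*=\begin{pmatrix}1&1&-i\\1&1&i\\-i&i&-1\end{pmatrix},\qquad
G_*=\begin{pmatrix}1&1&i\\1&1&1\\1&-1&1\end{pmatrix}.
$$
The annular densities are bounded below near them. For the seesaw, take $R_2$
and $R_3$ both near $R_*$. Add $\varepsilon_1z$ to the $22$ entry of $R_*$, with
$z=4\sqrt2\cot2\theta_0$, and set $\varepsilon_1^2=2r/k$. Let $\varepsilon_1$ and
$m_{\rm e}/(m_\mu\varepsilon_1)$ tend to zero. Then, up to phases,
$$
\nu_3\to\frac{(0,-i,1)}{\sqrt2},\qquad\tau\to\frac{(0,1,1)}{\sqrt2},\qquad
\mu\to\frac{(0,1,-1)}{\sqrt2}.
$$
The light block is $\varepsilon_1$ times a matrix with diagonal $(0,z/2)$ and
off-diagonal entry $\sqrt2$, and $m_3\to2$. Hence $\theta_{12}\to\theta_0$,
$\theta_{23}\to45^\circ$ and $h/r\to1$. The charged lepton mass ratios tend to
the values used in (\ref{dc}). The first component of $\nu_3$ is
$o(\varepsilon_1)$, and $e$ becomes orthogonal to the last two columns of
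$DG_*$. Therefore
$$
|U_{{\rm e}3}|/\varepsilon_1\to
|\,i\,\tau^\dagger\nu_3+\mu^\dagger\nu_3|/\sqrt2=0 .
$$
All these limits are continuous in $G$ and in the coordinates (\ref{coord}). So
a fixed neighbourhood passes the cuts, and
$P\gtrsim\varepsilon_1^2\asymp s^2$.

\noindent{\em Proof of (\ref{lim}).} Let $f(\theta_{12},\theta_{23},h/p^2)$ be
continuous and compactly supported, away from the endpoints of the angles. As
$s\to0$, the quantity to be computed tends to the average over $R$ of
$\int_{e\perp\nu_3}de\int_{\tau\perp e}d\tau\,f\,\Pi$. By (\ref{cs}), the
truncations used for II again reduce the average to a compact box, with a
uniformly small error. In the box, $D^{-1}\nu_3\to(\alpha,\beta,1)$ up to a
phase. Write $e\propto e_0+t\zeta^*n$. Then
$$
\frac{de}{t^2}\to\frac{d^2\zeta}{\pi},\qquad
\frac{\Sigma_e}{\varepsilon_1^2}\to1+|\zeta|^2+|\alpha+\beta\zeta|^2,\qquad
\varepsilon_2^2W_\tau\to\sin^2\theta_{23}\,(1+|\zeta|^2).
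$$
On the support of $f$, $t^2\,\Pi\,de\lesssim d^2\zeta/(1+|\zeta|^2)^2$, so
dominated convergence applies. The integral over $\zeta$ gives
$\Phi/(t^2\sin^4\theta_{23})$.

The light block in (\ref{coord}) has a vanishing first entry in the limit. Thus
$|z/S_{12}|^2=4\cot^22\theta_{12}$ with $\theta_{12}<45^\circ$, and
$m_1/m_2=\tan^2\theta_{12}$. Setting $S_{12}=\rho\eta$ gives the stated formula
for $h$, and
$$
d^2z=\pi|\rho\eta|^2\,\frac{1-\tan^4\theta_{12}}{\sin^4\theta_{12}}\,
d\sin^2\theta_{12}.
$$
The Gaussian density is $8\pi^{-6}\exp(-{\rm tr}RR^\dagger)$. Integrating it over
$S_{11}$ and $\rho$, with the Jacobian $t^2|\rho|^6$, yields (\ref{lim}).

Finally, $0<\Phi\le1/3$, with strict inequality almost everywhere. If $\Phi$ is
replaced by 1, the integrals over $\eta$ and $\alpha$ leave
$\int_0^\infty d|\beta|^2\,(1+|\beta|^2)^{-3}=1/2$. Hence
$\int\varphi\,d^2\eta<1/6$.

\end{document}
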